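# The approximability of the chromatic number in $H$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2001, Král', Kratochvíl, Tuza and Woeginger determined the graphs $H$ for which $H$-free graphs can be colored optimally in polynomial time. We determine the graphs $H$ for which they can be colored within a constant factor of the optimum. Unless $\mathrm P=\mathrm{NP}$, this is possible if and only if $H$ is an induced subgraph of the four-vertex path or of a star with one additional isolated vertex. In these cases First-Fit, run in an arbitrary order, already achieves a constant ratio. In all other cases even ratio $o(\log n)$ is impossible, unless $\mathrm{NP}=\mathrm{ZPP}$.

For $2K_2$-free, $P_5$-free, $P_6$-free and fork-free graphs we find the exact threshold in terms of the independence number $\alpha$. Repeatedly removing a maximum independent set has ratio $1+\ln\alpha$, and we prove that ratio $(1-\varepsilon)\ln\alpha$ is NP-hard. The main step is a deterministic reduction showing that Set Cover keeps its optimal hardness, as a function of the largest set size, on instances of arbitrarily large girth.

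## 1 Introduction

The *chromatic number* $\chi(G)$ of a graph $G$ is the least number of independent sets that cover its vertices. In the Coloring problem we are given $G$ and want to find such a cover. On $n$-vertex graphs, the problem is NP-hard to approximate within $n^{1-\varepsilon}$ for every $\varepsilon>0$ [27].

A graph is *$H$-free* if none of its induced subgraphs is isomorphic to $H$. Coloring $H$-free graphs is the subject of a large literature, surveyed in [10]. Its starting point is the dichotomy of Král', Kratochvíl, Tuza and Woeginger [16]: Coloring is polynomial-time solvable if $H$ is an induced subgraph of $P_4$ or of $P_3+K_1$, and NP-hard otherwise. Here $P_t$ is the path on $t$ vertices and $+$ denotes disjoint union.

This dichotomy leaves open how well the NP-hard cases can be approximated, and they are far from alike. If $H$ is the star $K_{1,t}$, the maximum degree is at most $(t-1)(\chi-1)$, so greedy coloring has a constant ratio. If $H$ contains a cycle, the class includes all graphs of large girth, and known results exclude every constant ratio [18, 21].

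The interesting cases lie in between. Graphs with no induced $2K_2$ satisfy $\chi\le\binom{\omega+1}{2}$, where $\omega$ is the clique number [26]. A maximum independent set can be found in polynomial time in $P_6$-free graphs [11] and in fork-free graphs [20]. (The fork is the claw $K_{1,3}$ with one edge subdivided.) If every component of $H$ is a path or a subdivided claw, the same problem has a quasi-polynomial time approximation scheme [3], and even an exact quasi-polynomial time algorithm [9]. These algorithms give logarithmic approximations for Coloring. To our knowledge, it was not known whether a constant ratio is possible, even for $2K_2$-free graphs.

**Our results.** We decide constant-factor approximability for every $H$. Below, $\chi_f\le\chi$ is the fractional chromatic number. *First-Fit* processes the vertices in any order and gives each the smallest color not yet used on its neighbors.

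**Theorem 1.1.** *Let $H$ be a graph, and consider Coloring in $H$-free graphs.*

*(a) If $H$ is an induced subgraph of $P_4$ or of $P_3+K_1$, the problem is solvable in polynomial time.*

*(b) If (a) does not apply and $H$ is an induced subgraph of $K_{1,t}+K_1$, then First-Fit uses at most $(2t-2)\chi_f(G)$ colors. There is no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.*

*(c) In all other cases, no polynomial-time algorithm has a constant ratio unless $\mathrm P=\mathrm{NP}$, and none has ratio $o(\log n)$ unless $\mathrm{NP}=\mathrm{ZPP}$.*

Part (a) is the result of [16]. The new cases of part (c) come from one very restricted class. For $g\ge4$, let $\mathcal C_g$ consist of the graphs whose complement has no induced diamond ($K_4$ minus an edge) and no induced cycle of length between $4$ and $g$. These graphs are both $2K_2$-free and $(K_2+2K_1)$-free. We write $\alpha(G)$ for the independence number.

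**Theorem 1.2.** *For every $g\ge4$, every $\varepsilon\in(0,1)$ and every sufficiently large integer $a$, it is NP-hard to approximate $\chi(G)$ within a factor $(1-\varepsilon)\ln a$ for graphs $G\in\mathcal C_g$ with $\alpha(G)\le a$.*

For $g\ge5$, the graphs in $\mathcal C_g$ have no induced cycle of length at least five. Thus the theorem also applies to graphs with no long hole and to graphs with no odd hole. The leading constant is optimal, as the next statement shows.

**Corollary 1.3.** *Let $H$ be as in Theorem 1.1(c), with every component a path or a subdivided claw, and let $\varepsilon\in(0,1)$. Then $H$-free graphs can be colored with ratio $(1+\varepsilon)(1+\ln\alpha(G))$ in quasi-polynomial time. Ratio $(1-\varepsilon)\ln\alpha(G)+O(1)$ is impossible in such time unless all of NP has quasi-polynomial time algorithms. If $H$ is moreover an induced subgraph of $P_6$ or of the fork, both statements hold with polynomial time in place of quasi-polynomial time.*

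Let us describe the proof of Theorem 1.2. Given a hypergraph, form the graph whose vertices are its edges, two being adjacent when they are disjoint. If the hypergraph has girth greater than $g$, this graph lies in $\mathcal C_g$, and its chromatic number is the transversal number of the hypergraph. So we need hard instances of Set Cover with large girth.

The usual way to raise the girth replaces each vertex by many copies and each edge by a sparse random family of edges on these copies. Used directly, this has two drawbacks. It is randomized, and it raises the degrees to a constant power, which loses the leading constant. We avoid both by grouping the edges into *blocks*, each with many edges but few vertices. The number of random copies needed for an edge then depends on the number of vertices in its block, and not on the number of edges. Moreover, there are only boundedly many types of blocks, so all random choices can be made once, on a template of constant size.

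**Earlier work that we use.** Random sparsification followed by deletion of short cycles is due to Erdős [6], and Feder and Vardi [7] used it as a reduction. Kun [18] derandomized it for homomorphism problems with fixed targets. Guruswami and Lee [12] applied such sparsification to transversal problems. Guruswami and Sandeep [13] proved hardness of vertex cover in uniform hypergraphs whose edges pairwise share at most one vertex. For Set Cover with pairwise intersections of size at most one, Kumar, Arya and Ramesh [17] proved a lower bound of $\Omega(\log n/\log\log n)$ under a stronger assumption than $\mathrm P\ne\mathrm{NP}$.

With no restriction on the girth, the threshold $\ln a$ for sets of size at most $a$ is due to Trevisan [25], building on Feige [8]. Section 5 is their reduction, in a form close to that of Moshkovitz [22]. We include it because we need its block structure.

We do not determine the best ratio in every instance of case (c). In particular, we leave open which forests $H$ outside Corollary 1.3 admit a polylogarithmic ratio.

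**Organization.** Section 2 contains definitions and the known hardness results that we use. Section 3 analyzes First-Fit. Section 4 shows how to raise the girth, and Section 5 constructs the instances to which this is applied. The main results are derived in Section 6. Section 7 gives a version of the classification that needs no complexity assumption.

## 2 Preliminaries

We write $[N]=\{1,\dots,N\}$. A vertex is *complete* to a set if it is adjacent to every member of the set.

### 2.1 Hypergraphs and disjointness graphs

A *hypergraph* $F$ has a finite vertex set $V(F)$ and a finite family $E(F)$ of nonempty subsets, called edges. Repeated edges are allowed and are regarded as distinct. The *degree* of a vertex is the number of edges containing it. A *transversal* is a set of vertices that meets every edge, and $\tau(F)$ is the minimum size of a transversal. Computing $\tau$ is the Set Cover problem, with vertices as sets and edges as elements.

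The *incidence graph* of $F$ joins every edge to each of its vertices. The *girth* of $F$ is half the length of a shortest cycle in the incidence graph. For graphs this is the usual girth.

The *disjointness graph* $\mathsf D(F)$ has vertex set $E(F)$, and two edges of $F$ are adjacent in it if they are disjoint.

**Lemma 2.1.** *If $F$ has girth greater than $g\ge4$, then $\mathsf D(F)\in\mathcal C_g$ and $\chi(\mathsf D(F))=\tau(F)$. Moreover, $\alpha(\mathsf D(F))$ is the maximum degree of $F$.*

*Proof.* Two distinct edges share at most one vertex, since the incidence graph has no $4$-cycle. Let $e,f$ be distinct edges with $e\cap f=\{v\}$. Every edge meeting both $e$ and $f$ contains $v$, since otherwise the incidence graph has a $6$-cycle.

Consequently, every nonempty family of pairwise intersecting edges has a common vertex. These families are exactly the nonempty independent sets of $\mathsf D(F)$, which gives the assertions about $\chi$ and $\alpha$.

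It also follows that any two edges meeting both $e$ and $f$ meet each other. So the complement of $\mathsf D(F)$ has no induced diamond. Finally, suppose that $e_1,\dots,e_\ell$ form an induced cycle in the complement, with $\ell\ge4$. Choose $v_i\in e_i\cap e_{i+1}$, with indices modulo $\ell$. No vertex lies in three of these edges, so the $v_i$ are distinct. They give a cycle of length $2\ell$ in the incidence graph, and hence $\ell>g$. ∎

### 2.2 Known hardness results

A *label cover* instance consists of a simple bipartite graph with sides $U$ and $W$, an alphabet $\Sigma$, and a map $\pi_{uw}\colon\Sigma\to\Sigma$ for every edge $uw$ with $u\in U$ and $w\in W$. A labeling $\ell\colon U\cup W\to\Sigma$ *satisfies* $uw$ if $\pi_{uw}(\ell(u))=\ell(w)$. The *value* of the instance is the largest fraction of edges satisfied by one labeling.

The following theorem is obtained by applying parallel repetition [24] to the bounded-occurrence form [8] of the PCP theorem [2].

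**Theorem 2.2.** *There is a constant $\gamma$ such that, for every $\delta\in(0,1/2)$, it is NP-hard to distinguish label cover instances of value $1$ from those of value at most $\delta$. This holds for instances in which all vertices on the same side have the same degree, and both degrees and $|\Sigma|$ are at most $\delta^{-\gamma}$.*

**Theorem 2.3** ([5])**.** *There is $c>0$ such that, given a hypergraph $F$ and a positive integer $k$, it is NP-hard to distinguish $\tau(F)\le k$ from $\tau(F)>ck\ln(|V(F)|+|E(F)|)$.*

The next two theorems are needed only when $H$ contains a cycle.

**Theorem 2.4** ([21, 27])**.** *For every constant $C$ there is a constant $k$ for which it is NP-hard to distinguish $\chi(G)\le k$ from $\chi(G)>Ck$. If $k$ is part of the input, it is NP-hard to distinguish $\chi(G)\le k$ from $\chi(G)>k\sqrt{|V(G)|}$.*

**Theorem 2.5** ([18])**.** *For all fixed $g$ and $K$, there is a deterministic polynomial-time algorithm that transforms a graph $G$ into a graph $G'$ of girth greater than $g$ such that, for every $k\le K$, the graph $G'$ is $k$-colorable if and only if $G$ is.*

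## 3 Excluding a star and an isolated vertex

A *Grundy coloring* is an ordered partition of the vertices into nonempty independent sets $S_1,\dots,S_T$ such that, for $i<j$, every vertex of $S_j$ has a neighbor in $S_i$. First-Fit always produces a Grundy coloring.

**Lemma 3.1.** *Let $t\ge2$ and let $G$ be $(K_{1,t}+K_1)$-free. Every Grundy coloring of $G$ has at most $(2t-2)\chi_f(G)$ classes.*

*Proof.* We first prove the bound with $\chi$ in place of $\chi_f$. If $J$ is independent and $v\notin J$, then

$$v\text{ is complete to }J\text{ or has at most }t-1\text{ neighbors in }J. \tag{1}$$

Otherwise $v$, together with $t$ neighbors and one non-neighbor in $J$, induces $K_{1,t}+K_1$.

Fix an optimal coloring. Call one of its classes *large* if it has at least $2t-1$ vertices, and *small* otherwise. Two large classes are *related* if they are equal, or if some vertex of one has a non-neighbor in the other.

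**Claim 3.2.** *If $J$ and $J'$ are distinct related large classes, every vertex of $J$ has at most $t-1$ neighbors in $J'$. Being related is an equivalence relation.*

*Proof.* Let $x\in J$ have a non-neighbor in $J'$. By (1), it has at least $t$ non-neighbors there. If some $y\in J$ were complete to $J'$, then $x$, $y$ and $t$ of these non-neighbors would induce $K_{1,t}+K_1$. The first assertion now follows from (1).

For transitivity, let $J,J',J''$ be distinct large classes with $J'$ related to the other two. Any $z\in J'$ has a non-neighbor $x\in J$ and $t$ non-neighbors in $J''$. If $J$ and $J''$ were unrelated, then $x$ would be complete to $J''$, and these $t+2$ vertices would induce $K_{1,t}+K_1$. ⌟

A *group* is the union of an equivalence class of large classes. Vertices in different groups are adjacent. By Claim 3.2, a group formed by $r$ classes induces a graph of maximum degree at most $(t-1)(r-1)$.

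Let $S_1,\dots,S_T$ be a Grundy coloring. Each small class meets at most $2t-2$ of the sets $S_i$. Every $S_i$ that meets no small class lies inside a single group.

Consider a group formed by $r$ classes, and the sets $S_i$ that lie inside it. A vertex of the last such set has a neighbor in each of the others. So there are at most $(t-1)(r-1)+1\le(t-1)r$ of them. Summing over the small classes and the groups gives $T\le(2t-2)\chi(G)$.

To obtain the fractional bound, let $G_m$ arise from $G$ by replacing every vertex $v$ with a clique $\{v\}\times[m]$. No two adjacent vertices of $K_{1,t}+K_1$ have the same closed neighborhood, so $G_m$ is $(K_{1,t}+K_1)$-free. The sets $S_i\times\{j\}$, in lexicographic order of $(i,j)$, form a Grundy coloring of $G_m$. Hence $mT\le(2t-2)\chi(G_m)$. Since $\chi_f(G)=\inf_m\chi(G_m)/m$, the lemma follows. ∎

The next lemma identifies the graphs $H$ for which we must prove hardness.

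**Lemma 3.3.** *A forest $H$ with no induced $2K_2$ and no induced $K_2+2K_1$ is an induced subgraph of $P_4$ or of some $K_{1,t}+K_1$.*

*Proof.* This is clear if $H$ is edgeless. Otherwise $H$ has exactly one component containing an edge, and at most one isolated vertex. If that component is a star, we are done.

In the remaining case $H$ contains a path $abcd$. It contains no $P_5$, since $P_5$ contains an induced $2K_2$. So any further vertex $x$ is isolated or is a leaf attached to $b$ or $c$. By symmetry, assume that $x$ is not adjacent to $c$. Then $\{c,d,a,x\}$ induces $K_2+2K_1$. Thus no further vertex exists, and $H=P_4$. ∎

## 4 Lifts of large girth

### 4.1 Formal statements

A *blocked hypergraph* is a hypergraph whose edges are partitioned into nonempty *blocks*. The vertices of a block are those contained in at least one of its edges.

An *$N$-lift* of $F$ is a hypergraph $F'$ on $V(F)\times[N]$ in which every edge lies *over* a specified edge of $F$. An edge over $e$ consists of exactly one vertex of $\{v\}\times[N]$ for each $v\in e$. For $X\subseteq V(F')$ and a block $B$ of $F$, put

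$$p_v(X)=\frac{|X\cap(\{v\}\times[N])|}{N},\qquad \mu_B(X)=\sum_{e\in B}\ \prod_{v\in e}\bigl(1-p_v(X)\bigr).$$

Thus $\mu_B(X)$ is the expected number of edges of $B$ that are missed if each $v$ is selected independently with probability $p_v(X)$.

For $\eta\in(0,1]$, the lift is *$\eta$-faithful* if, for every block $B$, every set $X$ that meets all edges over the members of $B$ satisfies $\mu_B(X)<\eta$.

**Lemma 4.1.** *Every $N$-lift $F'$ of $F$ satisfies $\tau(F')\le N\tau(F)$. If $F$ has $\beta$ blocks and $F'$ is $\eta$-faithful, then $\tau(F')\ge N(\tau(F)-\eta\beta)$.*

*Proof.* If $Y$ is a transversal of $F$, then $Y\times[N]$ is a transversal of $F'$.

Conversely, let $X$ be a transversal of $F'$. Select each $v\in V(F)$ independently with probability $p_v(X)$, and then add one vertex from every missed edge. The result is a transversal of $F$ with expected size at most $|X|/N+\sum_B\mu_B(X)\le|X|/N+\eta\beta$. ∎

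We give two constructions of faithful lifts. In both, $s$ bounds the number of vertices of a block, and

$$D=\lceil16s/\eta\rceil .$$

**Lemma 4.2.** *Fix $g\ge2$. Let $F$ be a blocked hypergraph with at most $m$ vertices, at most $m$ edges, and at most $s$ vertices in each block. Put $N=4g(m^2D)^g$. A randomized algorithm running in time polynomial in $m$ and $D$ always outputs an $N$-lift of girth greater than $g$, with at most $DN$ edges over each edge of $F$. With probability at least $1/2$, this lift is $\eta$-faithful.*

**Lemma 4.3.** *Fix $g\ge2$, $s$, $b$ and $\eta$. There are a constant $N$ and a deterministic polynomial-time algorithm with the following property. The input is a blocked hypergraph $F$ in which every block has at most $s$ vertices and at most $b$ edges, and every vertex belongs to at most $b$ blocks. The output is an $\eta$-faithful $N$-lift of girth greater than $g$, with at most $DN$ edges over each edge of $F$.*

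In Lemma 4.3, the number $N$ depends on $b$, but $D$ does not. This is what will preserve the leading constant in Theorem 1.2.

### 4.2 Proof of Lemma 4.2

For each edge $e$ of $F$, sample $DN$ edges over $e$. All coordinates of all sampled edges are chosen independently and uniformly from $[N]$. Then, as long as the incidence graph has a cycle of length at most $2g$, delete a sampled edge lying on such a cycle. The running time, the girth and the number of edges are as claimed, so it remains to prove faithfulness.

**Claim 4.4.** *With probability at least $3/4$, at most $N$ edges are deleted.*

*Proof.* A cycle of length $2\ell$ in the incidence graph gives distinct sampled edges $f_1,\dots,f_\ell$ and vertices $v_1,\dots,v_\ell$ of $F$ such that $f_i$ and $f_{i+1}$ use the same copy of $v_i$. Indices are taken modulo $\ell$. We have $v_{i-1}\ne v_i$, because $f_i$ contains at most one copy of each vertex of $F$.

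There are at most $(mDN)^\ell m^\ell$ choices of these two sequences. For each choice, the $\ell$ required equalities involve $2\ell$ distinct independent coordinates, so they all hold with probability $N^{-\ell}$. The expected number of cycles of length at most $2g$ is therefore at most

$$\sum_{\ell=2}^{g}(m^2D)^\ell\le N/4 .$$

Every deletion destroys at least one such cycle, so Markov's inequality proves the claim. ⌟

**Claim 4.5.** *With probability at least $3/4$, for every block $B$ and every $X$ with $\mu_B(X)\ge\eta$, more than $N$ sampled edges over members of $B$ are disjoint from $X$.*

*Proof.* Fix $B$ and $X$. The number of such edges is a sum of independent indicators, with mean $DN\mu_B(X)\ge16sN$. By the Chernoff bound, it is at most $8sN$ with probability at most $e^{-2sN}$.

Only the copies of the vertices of $B$ matter, so there are at most $2^{sN}$ sets $X$ to consider for each block. Since $N\ge4m$, the probability of any failure is at most

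$$m\,2^{sN}e^{-2sN}\le me^{-N}\le1/4 .$$

This proves the claim. ⌟

Both conclusions hold with probability at least $1/2$. In that event, every $X$ with $\mu_B(X)\ge\eta$ misses a surviving edge over a member of $B$. Hence the lift is $\eta$-faithful. ∎

### 4.3 Proof of Lemma 4.3

Put $Q=bs$. We define a blocked hypergraph $T$, the *template*, with vertex set $[Q]$. Consider all sequences of between $1$ and $b$ nonempty subsets of $[Q]$ whose union has at most $s$ elements. For each such sequence and each $j\in[Q]$, the template has one block, tagged $j$, whose edges are the terms of the sequence. Edges of different blocks are distinct, even if they are equal as sets.

The size of $T$ depends only on $b$ and $s$. By Lemma 4.2, for some constant $N$ it has an $\eta$-faithful $N$-lift $T'$ of girth greater than $g$, with at most $DN$ edges over each edge. We fix $T'$ as part of the algorithm.

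Given $F$, greedily compute a map $c\colon V(F)\to[Q]$ that is injective on the vertices of each block. Also give each block a tag from $[Q]$, so that blocks sharing a vertex have different tags. Both steps succeed: a vertex shares a block with at most $b(s-1)$ other vertices, and a block shares a vertex with at most $s(b-1)$ other blocks.

A block with edges $e_1,\dots,e_r$ and tag $j$ now corresponds to the template block with edges $c(e_1),\dots,c(e_r)$ and tag $j$. Let $\phi(e)$ be the template edge corresponding to $e$. Distinct edges of $F$ with a common vertex have distinct images under $\phi$. Indeed, they either occupy different positions in one block or lie in blocks with different tags.

For each $e\in E(F)$ and each edge $f$ of $T'$ over $\phi(e)$, give $F'$ the following edge over $e$:

$$e_f=\{(v,i): v\in e,\ (c(v),i)\in f\}.$$

There are at most $DN$ edges over each $e$. The part of $F'$ over any block is a copy of the part of $T'$ over the corresponding template block. Hence $F'$ is $\eta$-faithful.

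For the girth, consider the homomorphism from the incidence graph of $F'$ to that of $T'$ given by $(v,i)\mapsto(c(v),i)$ and $e_f\mapsto f$. It is injective on the neighborhood of $e_f$, because $c$ is injective on $e$. It is also injective on the neighborhood of $(v,i)$: if $e_f$ and $e'_f$ both contain $(v,i)$, then $e$ and $e'$ share $v$ and $\phi(e)=\phi(e')$, so $e=e'$.

A cycle of length at most $2g$ would therefore map to a closed walk of the same length that never immediately reverses a step. Such a walk contains a cycle, contrary to the girth of $T'$. ∎

## 5 Set Cover with small blocks

**Lemma 5.1.** *For every integer $q\ge2$ there is a positive integer $C$ such that the following holds for every integer $\lambda\ge3$, with $R=\lambda^C$. It is NP-hard to distinguish $\tau(F)\le k$ from $\tau(F)\ge(\lambda-1)k$, given a positive integer $k$ and a blocked hypergraph $F$ such that:*

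1. *$F$ has at most $Rk$ vertices and at most $Rk$ blocks;*
2. *every block has at most $R$ vertices, and every vertex belongs to at most $R$ blocks;*
3. *every block has at most $Re^{\lambda q/(q-1)}$ edges.*

*Proof.* Put $L=q\lambda$ and $\delta=1/(q^2L^3)$, and take a label cover instance from Theorem 2.2. Its degrees and its alphabet size are at most $\Delta=\delta^{-\gamma}$, which is polynomial in $\lambda$ for fixed $q$.

We need a family $\mathcal P$ of functions $\Sigma\to[q]$ with the following property:

> $(*)$ For every $A\subseteq\Sigma$ with $|A|\le L$ and every $\psi\colon A\to[q]$, some $x\in\mathcal P$ differs from $\psi$ at every point of $A$.

A uniformly random function works for a given $\psi$ with probability at least $(1-1/q)^L\ge e^{-\lambda q/(q-1)}$. There are at most $(q|\Sigma|+1)^L$ choices of $\psi$. By the union bound, there is a family satisfying $(*)$ with

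$$|\mathcal P|\le\left\lceil 2L\ln(q|\Sigma|+1)\,e^{\lambda q/(q-1)}\right\rceil .$$

All these parameters are constants, so we can find $\mathcal P$ by exhaustive search.

Let $V(F)=U\times\Sigma$ and $k=|U|$. For every $w\in W$ and every sequence $(u_1,\dots,u_q)$ of neighbors of $w$, with repetitions allowed, create a block. For each $x\in\mathcal P$, this block has the edge

$$e_x=\{(u_i,\sigma): i\in[q],\ \sigma\in\Sigma,\ x(\pi_{u_iw}(\sigma))=i\}.$$

There are at most $\Delta k$ vertices and at most $\Delta^qk$ blocks. A block has at most $q\Delta$ vertices, and a vertex belongs to at most $q\Delta^q$ blocks. Properties 1–3 follow for a suitable $C$ depending only on $q$.

**Claim 5.2.** *If the label cover instance has value $1$, then some set of $k$ vertices meets every $e_x$.*

*Proof.* Let $\ell$ satisfy all edges, and take $\{(u,\ell(u)):u\in U\}$. In the block of $(w;u_1,\dots,u_q)$, the edge $e_x$ contains $(u_i,\ell(u_i))$ for $i=x(\ell(w))$. ⌟

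In particular, if some $e_x$ is empty, the value is not $1$. In that case we output a fixed negative instance: $k=1$ and $\lambda$ disjoint one-vertex edges, each in its own block. From now on, all edges are nonempty.

**Claim 5.3.** *If the value is at most $\delta$, then $\tau(F)\ge(\lambda-1)k$.*

*Proof.* Let $X$ be a transversal, and put $S(u)=\{\sigma:(u,\sigma)\in X\}$. Choose a block $(w;u_1,\dots,u_q)$ uniformly at random, and write $A_i=\pi_{u_iw}(S(u_i))$. By regularity, $w$ is uniform in $W$, the $u_i$ are independent uniform neighbors of $w$, and each $u_i$ is uniform in $U$.

For $i\ne j$, let $\mathcal E_{ij}$ be the event that $|S(u_i)|\le L$, $|S(u_j)|\le L$ and $A_i\cap A_j\ne\emptyset$. We first show that

$$\Pr[\mathcal E_{ij}]\le L^2\delta. \tag{2}$$

Label each $u\in U$ independently with a uniform element of $S(u)$, or arbitrarily if $S(u)$ is empty. Label each $w\in W$ with the projection of the label of a uniformly random neighbor. The expected fraction of satisfied edges is the probability that the labels of $u_i$ and $u_j$ have the same projection to $w$. Conditioned on $\mathcal E_{ij}$, this probability is at least $1/L^2$. Since the value is at most $\delta$, inequality (2) follows.

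Suppose that some block has $\sum_i|S(u_i)|\le L$ and that no event $\mathcal E_{ij}$ holds for it. Then the sets $A_i$ are pairwise disjoint, and their union has at most $L$ elements. Define $\psi$ to equal $i$ on $A_i$. By $(*)$, some $x\in\mathcal P$ differs from $\psi$ throughout this union.The edge $e_x$ is then disjoint from $X$. Indeed, for every $i$ and every $\sigma\in S(u_i)$ we have $\pi_{u_iw}(\sigma)\in A_i$, and hence $x(\pi_{u_iw}(\sigma))\ne i$. This contradicts the choice of $X$.

By (2), we therefore have $\sum_i|S(u_i)|>L$ with probability at least $1-q^2L^2\delta=1-1/L$. Taking expectations gives $q|X|/k\ge L-1$, so $|X|\ge(\lambda-1)k$. ⌟

The two claims prove the lemma. ∎

## 6 Proofs of the main results

### 6.1 Proof of Theorem 1.2

Choose $q\ge2$ so that $(1-\varepsilon/2)\frac{q}{q-1}<1$, and let $C$ be given by Lemma 5.1. Put $\lambda=\lfloor(1-\varepsilon/2)\ln a\rfloor$ and $R=\lambda^C$. For all sufficiently large $a$,

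$$16R^5e^{\lambda q/(q-1)}\le a\qquad\text{and}\qquad\lambda-3>(1-\varepsilon)\ln a. \tag{3}$$

Let $(F,k)$ be an instance from Lemma 5.1. Its maximum degree is at most $d=R^2e^{\lambda q/(q-1)}$. Apply Lemma 4.3 with $s=R$, $\eta=1/R$ and $b=\lceil Re^{\lambda q/(q-1)}\rceil$, so that $D=16R^2$. We obtain an $N$-lift $F'$ of girth greater than $g$.

Since $F$ has at most $Rk$ blocks, Lemma 4.1 gives

$$N(\tau(F)-k)\le\tau(F')\le N\tau(F).$$

The degrees in $F'$ sum to at most $|V(F)|\,dDN\le RdD\cdot kN$. Hence at most $kN$ vertices have degree greater than $RdD$. Delete every edge containing such a vertex, and call the result $F''$. Adding those vertices to a transversal of $F''$ gives a transversal of $F'$. Therefore

$$N(\tau(F)-2k)\le\tau(F'')\le N\tau(F).$$

By (3), the maximum degree of $F''$ is at most $RdD\le a$. Let $G=\mathsf D(F'')$. Lemma 2.1 shows that $G\in\mathcal C_g$, $\alpha(G)\le a$ and $\chi(G)=\tau(F'')$.

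Thus $\chi(G)\le kN$ for positive instances, and $\chi(G)\ge(\lambda-3)kN$ for negative instances. The reduction is deterministic and takes polynomial time, so (3) completes the proof. ∎

### 6.2 Proof of Theorem 1.1

Part (a) is proved in [16].

**Part (b).** Here $t\ge3$, and the guarantee for First-Fit is Lemma 3.1. An induced subgraph of $K_{1,t}+K_1$ that is not an induced subgraph of $P_3+K_1$ contains an induced claw or an induced $4K_1$. It suffices to exclude an approximation scheme in these two cases.

Deciding $3$-colorability is NP-hard for line graphs [14], which are claw-free. This excludes every ratio below $4/3$.

For $4K_1$, start with a cubic graph $F_0$. Its vertex cover number $\tau(F_0)$ is NP-hard to approximate within some constant greater than $1$ [1]. Subdivide each edge twice to obtain $F$. Then $\tau(F)=\tau(F_0)+|E(F_0)|$ by Poljak's observation [23], and $|E(F_0)|\le3\tau(F_0)$.

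The graph $F$ has girth greater than $4$ and maximum degree $3$. By Lemma 2.1, $\mathsf D(F)$ is $4K_1$-free and has chromatic number $\tau(F)$. A $(1+\varepsilon)$-approximation of this number would give a $(1+4\varepsilon)$-approximation of $\tau(F_0)$.

**Part (c).** By Lemma 3.3, $H$ contains an induced $2K_2$, an induced $K_2+2K_1$, or a cycle.

In the first two cases every graph in $\mathcal C_4$ is $H$-free, so Theorem 1.2 excludes all constant ratios.

For the bound in terms of $n$, take an instance $(F,k)$ of Theorem 2.3 and put $m=|V(F)|+|E(F)|$. Regard all edges as one block, and apply Lemma 4.2 with $g=4$, $s=m$ and $\eta=1/2$. The disjointness graph $G$ of the lift belongs to $\mathcal C_4$ and has $m^{O(1)}$ vertices. By Lemmas 2.1 and 4.1:

- for a positive instance, we always have $\chi(G)\le kN$;
- for a negative instance, with probability at least $1/2$ we have $\chi(G)\ge N\tau(F)/2>\frac c2kN\ln m$.

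An algorithm with ratio $o(\log n)$ distinguishes these cases for all large $m$, and it never errs on a positive instance. This gives $\mathrm{NP}\subseteq\mathrm{coRP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$.

Finally, suppose that $H$ contains a cycle, and put $g=|V(H)|$. Graphs of girth greater than $g$ are $H$-free. Theorems 2.4 and 2.5 therefore exclude all constant ratios. For the stronger bound we use the following standard observation.

**Claim 6.1.** *Let $F$ be a graph on $m$ vertices, with each edge forming its own block. Every lift $F'$ of $F$ satisfies $\chi(F')\le\chi(F)$ and $\chi_f(F')\le\chi_f(F)$. If $F'$ is $m^{-2}$-faithful, then $\chi(F')=\chi(F)$.*

*Proof.* The inequalities hold because $(v,i)\mapsto v$ is a homomorphism. Take an optimal coloring of $F'$, which has at most $m$ colors. Give each $v\in V(F)$ a most frequent color among its copies.

Suppose that the ends of an edge $uv$ receive the same color, and let $X$ be the complement of that color class in $F'$. Then $X$ meets every edge of $F'$, while $(1-p_u(X))(1-p_v(X))\ge m^{-2}$. This contradicts faithfulness. ⌟

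Apply Lemma 4.2, with $s=2$ and $\eta=m^{-2}$, to an $m$-vertex graph from the second assertion of Theorem 2.4. The lift is $H$-free and has $m^{O(1)}$ vertices. Its chromatic number never exceeds the original one, and equals it with probability at least $1/2$. Hence, for some $\delta>0$ depending on $H$, even ratio $n^\delta$ would imply $\mathrm{NP}=\mathrm{ZPP}$. ∎

### 6.3 Proof of Corollary 1.3

Since $H$ is a forest in case (c), Lemma 3.3 shows that it contains an induced $2K_2$ or $K_2+2K_1$. The lower bounds follow from Theorem 1.2, applied with $\varepsilon/2$ and a sufficiently large $a$.

For the upper bound we use the theorem of Chudnovsky, Pilipczuk, Pilipczuk and Thomassé [3]. For these graphs $H$ and fixed $\varepsilon$, it finds an independent set of size at least $\alpha(G)/(1+\varepsilon)$ in an $H$-free graph $G$ in quasi-polynomial time. We repeatedly find such a set, give it a new color, and delete it.

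The analysis is the usual one for greedy set cover [15]. Charge $1/|S|$ to every vertex of a deleted set $S$, so that the total charge is the number of colors. Let $J$ be a class of an optimal coloring, and list its vertices in reverse order of deletion. Just before the $i$th vertex of this list is deleted, at least $i$ vertices of $J$ remain. That vertex is therefore charged at most $(1+\varepsilon)/i$. The total charge on $J$ is at most $(1+\varepsilon)(1+\ln\alpha(G))$, as required.

If $H$ is an induced subgraph of $P_6$ or of the fork, we use the exact polynomial-time algorithms of [11] or [20] instead. The ratio is then $1+\ln\alpha(G)$. ∎

## 7 An unconditional form of the classification

The same graphs $H$ describe when the fractional chromatic number approximates the chromatic number.

**Corollary 7.1.** *For every graph $H$, the following are equivalent:*

1. *$H$ is an induced subgraph of $P_4$ or of some $K_{1,t}+K_1$.*
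2. *On $H$-free graphs, First-Fit uses $O(\chi_f)$ colors in every order.*
3. *The ratio $\chi/\chi_f$ is bounded on $H$-free graphs.*

*Proof.* On a $P_4$-free graph, First-Fit uses exactly $\omega\le\chi_f$ colors in every order [4]. Together with Lemma 3.1, this shows that 1 implies 2. Clearly 2 implies 3.

Suppose that 1 fails, and let $d$ be a positive integer. If $H$ contains a cycle, let $F$ be the Kneser graph of the $d$-element subsets of $[3d]$. It has $\chi_f(F)\le3$ and $\chi(F)=d+2$ [19]. Lemma 4.2 and Claim 6.1 give an $H$-free graph with the same two properties.

Otherwise, Lemma 3.3 shows that all graphs in $\mathcal C_4$ are $H$-free. Let $F$ be the hypergraph of all $d$-element subsets of $[2d]$, regarded as one block. Then $\tau(F)=d+1$. Take a $1$-faithful $N$-lift $F'$ of girth greater than $4$, and let $G=\mathsf D(F')$. By Lemmas 2.1 and 4.1, we have $G\in\mathcal C_4$ and $\chi(G)\ge dN$.

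For each of the $2dN$ vertices of $F'$, give weight $1/d$ to the independent set of $G$ formed by the edges containing that vertex. This is a fractional coloring of total weight $2N$. In both cases $\chi/\chi_f$ is unbounded as $d$ grows. ∎
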